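\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\B}{\mathbb B}
\newcommand{\bg}{\overline g}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title[Volume preserving mean curvature flow]{Optimal centering conditions for the volume preserving mean curvature flow in asymptotically flat spaces}
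\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the volume preserving mean curvature flow in an asymptotically flat $n$-manifold of positive ADM-mass, starting from a coordinate sphere of radius $r$ which encloses the origin and passes at distance $\rho$ from it. For $n\ge4$ we prove convergence to a stable CMC hypersurface as soon as $\rho$ exceeds a constant independent of $r$. For $n=3$ the same holds in the asymptotically Schwarzschild setting of Huisken-Yau. For a general three-dimensional metric with decay rate $\tau$ we obtain convergence if $\rho\ge\Lambda r^{1-\tau}$ (if $\rho\geq\Lambda\log r$ when $\tau=1$), and we show by examples with finite time singularities that these orders are optimal. This improves a theorem of Sinestrari-Tenan (Ann. Henri Poincar\'e, 2026), which concerns centered spheres in dimension three under a Regge-Teitelboim condition.
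\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to determine how well a large sphere has to be centered in order to be attracted, under a curvature flow, by a hypersurface of constant mean curvature (CMC). Our ambient spaces are the following.

\begin{dfn}\label{af}
A smooth complete Riemannian manifold $(M,\bg)$ of dimension $n\ge3$ is \emph{$C^2_\tau$-asymptotically flat}, where $\tau>\frac{n-2}2$, if the complement of a compact set has a chart onto $\R^n\setminus\overline\B_1$ in which the difference $\gamma=\bg-\bg^e$ from the Euclidean metric satisfies
\begin{equation}\label{decay}
|\gamma|+|x||\partial\gamma|+|x|^2|\partial^2\gamma|\le\overline c\,|x|^{-\tau},
\end{equation}
and if the scalar curvature $\overline S$ is integrable and $\overline S=o(|x|^{-n})$. When $n=3$ and $\tau=1$, we call the metric \emph{asymptotically even} if
\begin{equation}\label{even}
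|\gamma(x)-\gamma(-x)|+|x|\,|(\partial\gamma)(x)+(\partial\gamma)(-x)|=o(|x|^{-1}).
\end{equation}
\end{dfn}

The chart is regarded as part of the data. We write $\Sp_r(a)$ and $\B_r(a)$ for coordinate spheres and balls, omitting the center if $a=0$, and $m$ for the ADM-mass. A family of closed hypersurfaces $\Sigma_t=F(\Sigma,t)$ moves by \emph{volume preserving mean curvature flow} if
\begin{equation}\label{flow}
\partial_tF=-(H-h)\,\nu,
\end{equation}
where $\nu$ is the outer normal and $h=h(t)$ is the mean value of the mean curvature $H$. The enclosed volume is then constant and the area is nonincreasing. In Euclidean space, convex and nearly round hypersurfaces converge to spheres \cite{Hu,ES}.

Huisken and Yau \cite{HY} proved that large centered spheres $\Sp_r$ converge under \eqref{flow} in asymptotically Schwarzschild $3$-manifolds with $m>0$, and used the limits to foliate the end by stable CMC surfaces. The foliation was later obtained by elliptic methods under general asymptotics, by Nerz \cite{Ne} for $n=3$ and by Eichmair and Koerber \cite{EK} for all $n$. For the flow, the corresponding extension is due to Sinestrari and Tenan.

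\begin{thm}[\cite{ST}]\label{STthm}
Let $(M,\bg)$ be a $C^2_{1/2+\delta}$-asymptotically flat $3$-manifold, $0<\delta\le\frac12$, with $\overline S=O(|x|^{-3-\delta})$ and $m>0$. Assume the Regge-Teitelboim condition
\begin{equation}\label{RT}
|\bg(x)-\bg(-x)|+|x|\,|\overline\Gamma(x)+\overline\Gamma(-x)|=O(|x|^{-1-\delta}),
\end{equation}
where $\overline\Gamma$ denotes the Christoffel symbols. Then, for $r$ large, the flow of $\Sp_r$ is global and tends to a stable CMC surface.
\end{thm}

Their general result \cite[Corollary 4.14]{ST} allows round initial surfaces with barycenter $O(r^{1-\delta})$, if the translational part of $H$ is small. In the elliptic theory, conditions of this kind have turned out to be unnecessary. By work of Qing-Tian \cite{QT}, Ma \cite{Ma} and Eichmair-Koerber \cite{EK}, in large classes of $3$-manifolds every stable CMC sphere which encloses a fixed compact set is a leaf of the foliation. This suggests asking whether \emph{every coordinate sphere which encloses a fixed compact set flows to a leaf}, however small its distance from the origin is compared with its radius. We find that the answer depends on the dimension and on the asymptotics. For $r\ge1$ set
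\[
\omega(r)=\begin{cases}
1&\text{if $n\ge4$, or if $n=3$, $\tau=1$ and \eqref{even} holds},\\
1+\log r&\text{if $n=3$, $\tau=1$ and \eqref{even} fails},\\
r^{1-\tau}&\text{if $n=3$ and $\frac12<\tau<1$}.
\end{cases}
\]
This covers all cases, since $m>0$ forces $\tau\le n-2$. We also set $\lambda_r=n(n-1)m\,r^{-n}$.

\begin{thm}\label{main}
Let $(M,\bg)$ be $C^2_\tau$-asymptotically flat of dimension $n\ge3$ with $m>0$, and let $\eta>0$. There exist $\eps,\Lambda>0$ with the following property. Suppose that $r\geq1$ and
\[
\rho:=r-|a_0|\ge\Lambda\,\omega(r).
\]
Let $\Sigma_0$ be the sphere $\Sp_r(a_0)$ or, more generally, the Euclidean normal graph over it of a smooth function with $|w_0|\le\eps\rho$ and $|\nabla w_0|\le\eps$. Then:
\begin{enumerate}
\item the solution of \eqref{flow} is smooth and embedded for all $t\ge0$, and converges exponentially in $C^\infty$ to a strictly stable CMC hypersurface;
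\item the limit depends only on the volume enclosed by $\Sigma_0$;
\item for all $t\geq0$, the Hausdorff distance between $\Sigma_t$ and $\Sp_r(e^{-\lambda_rt}a_0)$ is at most $\eta r$.
\end{enumerate}
\end{thm}

Thus the answer to our question is positive for all $n\ge4$, and for $n=3$ in a class which includes the manifolds of \cite{HY}. The case $a_0=0$ shows that Theorem \ref{STthm} holds in every dimension and without \eqref{RT}. In the remaining two classes the answer is negative, and $\omega$ has the optimal order.

\begin{thm}\label{sharp}
For every $\tau\in(\frac12,1]$ there is a $C^2_\tau$-asymptotically flat $3$-manifold with $\overline S\ge0$ and $m>0$ which contains coordinate spheres $\Sp_{r_j}(a_j)$ with $r_j\to\infty$ and
\[
r_j-|a_j|\ge r_j^{1-\tau}\quad\text{if }\tau<1,\qquad r_j-|a_j|\ge1+\log r_j\quad\text{if }\tau=1,
\]
such that the flow of each of them becomes singular in finite time. The manifold is isometric to Schwarzschild space outside a compact set, and for $\tau<1$ it satisfies $\bg(x)=\bg(-x)$, hence \eqref{RT}.
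\end{thm}

As in \cite{HY,ST}, convergence is proved by showing that a roundness property persists. The difficulty is that $\rho/r$ can be arbitrarily small. The curvature of the initial sphere near the origin can then be much larger than $1/r$, so that the roundness conditions of those papers fail. We work instead with graphs over a moving sphere, as Alikakos and Freire \cite{AF} did for small bubbles, and use pointwise bounds weighted by the distance from the origin.

Near the origin, the graph function essentially solves a heat equation in $n-1$ variables with a source of size $|x|^{-1-\tau}$, acting for a time of order $r^2$. The resulting displacement is what $\omega$ measures. For $n=3$ and $\tau=1$ the source is borderline, and we have to use that its integral over a disc is an ADM flux. Under \eqref{even} this flux has the sign of the mass and pushes the surface away from the origin. The motion of the center is computed by the integration by parts used in \cite{EK} to expand the reduced area functional; part (iii) corresponds to the gradient flow of that functional. The singularities of Theorem \ref{sharp} occur when the surface is pulled across the origin while the horizon holds it back. We detect them by a barrier argument, in the spirit of the classical neckpinch examples \cite{Ec}; see \cite{At} for neckpinches of \eqref{flow} in Euclidean space.

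Among related works, Corvino and Wu \cite{CW} studied the barycenter along the flow of \cite{HY}. Gui, Li and Sun \cite{GLS} proved convergence in asymptotically Schwarzschild spaces for data sufficiently close in $C^2$ to an isoperimetric hypersurface. Tenan \cite{Te} treated the spacetime version of the flow, starting from well-centered CMC surfaces.

\section{Preliminaries}

\subsection{Notation and flux identities}
In Sections 2--4, $(M,\bg)$ is as in Theorem \ref{main} and $k=n-1$. All hypersurfaces there enclose $\B_2$, so we may cut off $\gamma$ inside $\B_2$ and assume $M=\R^n$. If $n\ge4$ we decrease $\tau$, if necessary, so that $\tau<n-2$. We call $n=3$, $\tau=1$ the \emph{critical case}. We put $\beta=\frac34$ in the critical case and $\beta=\tau$ otherwise, so that
\begin{equation}\label{beta}
\beta\le\tau<2\beta,\qquad\beta\ne1,\qquad1+\beta<k<1+2\beta.
\end{equation}
The letter $C$ and the symbol $O(\cdot)$ refer to constants which depend only on the ambient manifold and its chart.

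For a symmetric tensor $\gamma$ on $\R^n$ let $U[\gamma]_j=\partial_i\gamma_{ij}-\partial_j\gamma_{ii}$ and $\cS[\gamma]=\dv U[\gamma]$. We omit the argument when $\gamma=\bg-\bg^e$. In this case $\cS=\overline S+O(|x|^{-2-2\tau})$, and the definition of the mass as the flux of $U$ at infinity gives
\begin{equation}\label{mass}
\cS\in L^1(\R^n),\qquad\cS=o(|x|^{-n}),\qquad\int_{\R^n}\cS\,dx=2k|\Sp_1|\,m.
\end{equation}

Let $\Sigma=\partial\Omega$ be a closed hypersurface, with induced metric $g$, measure $d\mu$ and second fundamental form $A$. Euclidean quantities carry a superscript $e$, except for the Euclidean normal, which we call $N$. The symbols $D$, $\dv_\Sigma$, $\tr_\Sigma$ and $\top$ denote the Euclidean derivative, tangential divergence, tangential trace and tangential projection. For a given $r>0$ we set
\begin{equation}\label{defF}
2\cF[\gamma]=U[\gamma]\cdot N+\dv_\Sigma(\gamma N)^\top+r^{-1}\tr_\Sigma\gamma .
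\end{equation}
Let $\zeta$ be the $\bg$-norm of $N$ viewed as a covector, and $X_i$ a basis of $T\Sigma$. Writing $\Sigma$ as a level set, one finds
\begin{equation}\label{H}
\zeta H=g^{ij}\big(A^e_{ij}-N\cdot\overline\Gamma(X_i,X_j)\big).
\end{equation}

\begin{lem}\label{flux}
The derivative of $H$ with respect to the metric, at $\bg^e$ and in the direction $\gamma$, is $-\cF[\gamma]-\frac12\langle\gamma,A^e-g^e/r\rangle$. Moreover, for any smooth $\gamma$, any Lipschitz function $\varphi$ on $\overline\Omega$ and any $a\in\R^n$,
\begin{align}
2\int_\Sigma\cF[\gamma]\varphi\,d\mu^e&=\int_\Omega\big(\varphi\,\cS[\gamma]+U[\gamma]\cdot D\varphi\big)dx+\int_\Sigma\Big(\frac\varphi r\tr_\Sigma\gamma-\gamma(N,D^\top\varphi)\Big)d\mu^e,\label{flux1}\\
2\int_\Sigma\cF[\gamma](x-a)\,d\mu^e&=\int_\Omega\cS[\gamma](x-a)\,dx+\int_\Sigma\tr_\Sigma\gamma\,\Big(\frac{x-a}r-N\Big)d\mu^e.\label{flux2}
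\end{align}
\end{lem}

\begin{proof}
Take the $X_i$ Euclidean orthonormal and put $T_1=\sum_i(D_{X_i}\gamma)(X_i,N)$, $T_2=\tr_\Sigma D_N\gamma$. By \eqref{H} the derivative of $H$ is $\frac12H^e\gamma(N,N)-\langle\gamma,A^e\rangle-T_1+\frac12T_2$. The first claim follows, because
\[
U[\gamma]\cdot N=T_1-T_2,\qquad\dv_\Sigma(\gamma N)^\top=T_1+\langle\gamma,A^e\rangle-H^e\gamma(N,N).
\]
Identity \eqref{flux1} is the divergence theorem on $\Omega$ and on $\Sigma$. For $\varphi=(x-a)\cdot e$, with $e$ a constant vector, we have $\int_\Omega U[\gamma]\cdot e=\int_\Sigma(\gamma(N,e^\top)-(N\cdot e)\tr_\Sigma\gamma)$, and \eqref{flux2} follows.
\end{proof}

\subsection{Spherical graphs}
For $y\in\Sp_r$ we write $\theta=y/r$. The symbols $\nabla$, $\Delta$, $\dist$, $dy$ and the average $\fint$ refer to the round metric of $\Sp_r$. The graph of $w:\Sp_r\to\R$ over $\Sp_r(a)$ is parametrized by $X(y)=a+y+w(y)\theta$. With $p=\frac r{r+w}\nabla w$ and $v=\sqrt{1+|p|^2}$ we have, in an orthonormal frame of $\Sp_r$,
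\begin{equation}\label{graph}
vN=\theta-p,\quad g^e_{ij}=\frac{(r+w)^2}{r^2}(\delta_{ij}+p_ip_j),\quad vA^e_{ij}=\frac{r+w}{r^2}(\delta_{ij}+2p_ip_j)-\nabla_{ij}w.
\end{equation}
Set $[w]=|w|/r+|\nabla w|$ and $d\mu^e=J\,dy$. Wherever $[w]\le\frac12$, these formulas give
\begin{equation}\label{graphest}
\begin{gathered}
|N-\theta|+|J-1|\le C[w],\qquad|A^e-g^e/r|\le C\big(|\nabla^2w|+[w]/r\big),\\
\big|H^e-k/r+\Delta w+kw/r^2\big|\le C[w]\big(|\nabla^2w|+[w]/r\big).
\end{gathered}
\end{equation}

For $|a|<r$ our weight is $d(y)=|a+y|\le2r$. It attains its minimum $d_*=r-|a|$ at a point $y_*$, and $|y-y_*|\le d(y)+d_*$. Hence $\dist(y,y_*)\le\pi d(y)$, the set $\{d\le R\}$ has measure at most $CR^k$, and
\begin{equation}\label{weight}
\int_{\{d\le R\}}d^{-\alpha}dy\le C_\alpha R^{k-\alpha}\quad(0\le\alpha<k),\qquad\int_{\Sp_r}d^{-\alpha}dy\le C_\alpha d_*^{k-\alpha}\quad(\alpha>k).
\end{equation}

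\section{Spectral theory}

\subsection{The stability operator}
Let $L=-\Delta^\Sigma-|A|^2-\overline{\rm Ric}(\nu,\nu)$, and let $\lambda(\Sigma)$ be the infimum of $\langle Lu,u\rangle/\|u\|^2$ over functions with zero mean, where the scalar product is that of $L^2(d\mu)$. A CMC hypersurface is \emph{strictly stable} if $\lambda(\Sigma)>0$. The next result is known for $n=3$ \cite{HY,Ne}, and stability is proved in \cite{EK} for all $n$ under $C^3$ decay. We include a proof which uses only Definition \ref{af}.

\begin{prp}\label{stable}
Let $\Sigma$ be a CMC graph over $\Sp_r(a)$ with $|a|\le r/2$ and $[w]+r|\nabla^2w|\le Cr^{-\beta}$. Then $\lambda(\Sigma)=(1+o(1))\lambda_r$ as $r\to\infty$.
\end{prp}

\begin{proof}
For a unit vector $e$ let $u_e=\bg(e,\nu)=(x-a)\cdot e/r+O(r^{-\beta})$. Since $H$ is constant, $Lu_e$ is the derivative at $s=0$ of the mean curvature of $\Sigma+se$ at the point $x+se$. In \eqref{H} this amounts to varying $\gamma$ in the direction $\partial_e\gamma$, with $N$ and $A^e$ fixed. Lemma \ref{flux} and \eqref{decay} give
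\[
Lu_e=-\cF[\partial_e\gamma]+O(r^{-2-2\beta})=O(r^{-2-\beta}).
\]
Since $r^{k-2-2\beta}=o(r^{-1})$, we obtain from \eqref{flux2}, an integration by parts and \eqref{mass}
\[
\langle Lu_e,u_e\rangle=-\frac1{2r}\int_\Omega((x-a)\cdot e)\,\partial_e\cS\,dx+o(r^{-1})=\frac{k|\Sp_1|m+o(1)}r.
\]
The mean value of $u_e$ is $O(r^{-\beta})$ and $L1=O(r^{-2})$. Subtracting the mean value therefore changes $Lu_e$ by $O(r^{-2-\beta})$ and $\langle Lu_e,u_e\rangle$ by $o(r^{-1})$. The resulting functions have squared norm $(1+o(1))|\Sp_1|r^k/n$, so they span a space $V$ on which
\[
\langle Lu,u\rangle=(1+o(1))\lambda_r\|u\|^2,\qquad\|Lu\|\le Cr^{-2-\beta}\|u\|.
\]
After rescaling, $g$ tends uniformly to the round metric and $V$ to the space of first spherical harmonics. The next eigenvalue of $-\Delta$ on $\Sp_r$ is $2n/r^2$, while $|A|^2+\overline{\rm Ric}(\nu,\nu)=(k+o(1))/r^2$. Hence $\langle L\varphi,\varphi\rangle\ge r^{-2}\|\varphi\|^2$ if $\varphi$ is orthogonal to $V$ and to the constants. Finally, for $u\in V$ we have $2|\langle Lu,\varphi\rangle|\le\frac12r^{-2}\|\varphi\|^2+Cr^{-2-2\beta}\|u\|^2$, and $r^{-2-2\beta}=o(\lambda_r)$.
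\end{proof}

\subsection{The linearized flow}
Let $\Pi_0w=\fint w$ and $\Pi_1w=\theta\cdot n\fint w\theta$ be the projections on the spherical harmonics of degree $0$ and $1$. We consider on $\Sp_r$ the operators
\[
\mathcal L=\Delta+\frac k{r^2}-\frac{n+1}{r^2}\Pi_1,\qquad\cK_s=e^{s\mathcal L}(1-\Pi_0),\qquad\cD f(t)=\int_0^t\cK_sf(t-s)\,ds.
\]
On functions with zero mean, $\mathcal L\le-(n+1)/r^2\le-4/r^2$. The heat kernel of $\Sp_r$ is a nonincreasing function $G_s(R)$ of the distance $R$ \cite{CY}, and it satisfies \cite{CLY}
\begin{equation}\label{gauss}
G_s(R)+\sqrt s\,|G_s'(R)|\le Cs^{-k/2}e^{-R^2/(Cs)}\qquad\text{for }0<s\le r^2.
\end{equation}
By expansion in spherical harmonics, the kernel of $\cK_s$ has the form
\begin{equation}\label{kernel}
\mathbf 1_{\{s\le r^2\}}e^{ks/r^2}G_s(\dist(y,y'))+\chi_s(y,y'),\qquad|\chi_s|+r|\nabla\chi_s|\le Cr^{-k}e^{-4s/r^2}.
\end{equation}

Now let $0<\rho\le r$ and let $a(t)$, $t\in[0,T]$, be a curve such that
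\begin{equation}\label{slow}
r-|a(t)|\ge\rho/4,\qquad|\dot a(t)|\le\rho/(8r^2).
\end{equation}
The weight $d(t,y)=|a(t)+y|$ then changes at most by a factor $2$ in a time $r^2$. We put
\[
\hat t=\min\{\sqrt t,r\},\qquad\ell=\min\{\sqrt t,d\},\qquad\psi(t)=\frac\rho{\rho+\hat t}\,e^{-t/r^2},\qquad\kappa=\min\{2,2\beta\}>1.
\]

\begin{lem}\label{linear}
Assume \eqref{slow}.
\begin{enumerate}
\item If $|w_0|\le\rho$ and $|\nabla w_0|\le1$, then $|\cK_tw_0|\le C\rho e^{-t/r^2}$ and $|\nabla\cK_tw_0|\le C\psi$.
\item If $|f|\le d^{-1-\beta}$, then $|\cD f|\le C(r^{1-\beta}+d^{1-\beta})$ and $|\nabla\cD f|\le Cd^{-\beta}$.
\item If $|f|\le\psi^\kappa/\ell$, then $|\cD f|\le C\rho e^{-t/r^2}$ and $|\nabla\cD f|\le C\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
We claim that, if $|\phi|\le d(t-s,\cdot)^{-\alpha}$ with $0\le\alpha<k$, then
\begin{equation}\label{basic}
|\cK_s\phi|+\hat s\,|\nabla\cK_s\phi|\le C_\alpha e^{-4s/r^2}\,(d(t,\cdot)+\hat s)^{-\alpha}.
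\end{equation}
For the term $\chi_s$ in \eqref{kernel} this follows from \eqref{weight}. For the other term we have $s\le r^2$, so we may use the weight at time $t$ throughout. Fix $y$ and let $R=d(y)+\sqrt s$. The points $y'$ with $d(y')\ge R/4$ contribute at most $CR^{-\alpha}$. If $d(y')<R/4$, then $\sqrt s\ge R/2$ or $|y-y'|\ge R/4$. The right-hand side of \eqref{gauss} is then at most $CR^{-k}$, and \eqref{weight} proves the claim.

Part (i) follows from \eqref{basic} with $\alpha=0$ if $t\ge\rho^2$. If $t\le\rho^2$ we use in addition \eqref{kernel} and $\sup|\nabla e^{t\Delta}w_0|\le\sup|\nabla w_0|$. Part (ii) follows by integrating \eqref{basic} with $\alpha=1+\beta$, since $\beta\ne1$.

In (iii) we use $1/\ell\le t^{-1/2}+d^{-1}$ and \eqref{basic} with $\alpha=0,1$. For $j=0,1$ this gives
\[
|\nabla^j\cD f|\le C\int_0^te^{-4s/r^2}\,\hat s^{-j}\,\psi(t-s)^\kappa\Big(\frac1{\sqrt{t-s}}+\frac1{\rho+\hat s}\Big)ds.
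\]
The product of the exponential factors is at most $e^{-\kappa t/r^2}$, and replacing the hats by square roots costs at most a power of $1+t/r^2$. Since $\kappa>1$, we obtain $|\nabla^j\cD f|\le Ce^{-t/r^2}\rho^{1-j}Q_j(t/\rho^2)$, where
\[
Q_j(t)=\int_0^ts^{-j/2}(1+\sqrt{t-s})^{-\kappa}\Big(\frac1{\sqrt{t-s}}+\frac1{1+\sqrt s}\Big)ds.
\]
This is bounded for $t\le1$. For $t\ge1$, the integral over $[0,t/2]$ is at most $Ct^{(1-\kappa-j)/2}\log(2+t)$, and the one over $[t/2,t]$ is at most $Ct^{-j/2}\int_0^\infty(1+\sqrt s)^{-\kappa}s^{-1/2}ds$. Thus $Q_j(t)\le C(1+\sqrt t)^{-j}$.
\end{proof}

\section{Volume preserving mean curvature flow}

\subsection{Round solutions and evolution equations}
Let $\Sigma_0$ be as in Theorem \ref{main}. Changing $r$ by at most $\eps\rho$, we may assume that $\Sigma_0$ and $\Sp_r$ enclose the same Euclidean volume. This replaces $\eps,\Lambda$ by $3\eps,\Lambda/4$ and moves the spheres in part (iii) by at most $C\eps r$.

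The flow has a unique smooth solution $\Sigma_t=\partial\Omega_t$ for short times. We write it as the graph of $w(t,\cdot)$ over $\Sp_r(a(t))$, where the center solves
\begin{equation}\label{ode}
\dot a=\frac{n+1}{r^2}(z-a),\qquad z:=a+n\fint w\theta,\qquad a(0)=a_0.
\end{equation}
As long as $[w]$ is small, $\Sigma_t$ is a graph over all nearby spheres, with graph function depending smoothly on the center. So \eqref{ode} is a smooth ordinary differential equation. It is chosen so that $\dot a\cdot\theta=\frac{n+1}{r^2}\Pi_1w$. By \eqref{graph}, the flow becomes
\begin{equation}\label{pde}
\partial_tw=-\dot a\cdot(\theta-p)+v\zeta\,(h-H).
\end{equation}

\begin{dfn}\label{round}
Let $B\ge4$ and $E=\eps\psi+d^{-\beta}$. We say that the solution is \emph{round} on $[0,T]$ if on this interval it has the form above, \eqref{slow} holds, and
\begin{equation}\label{R}
[w]\le BE,\qquad\ell\,|\nabla^2w|\le1,\qquad w\ge-d/2.
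\end{equation}
\end{dfn}

\noindent\textbf{Choice of the constants.} The constant $B$ will be fixed after Proposition \ref{C1}, and until then $C$ is independent of $B$. Next $\eps\le B^{-2}$ is taken small, and finally $\Lambda\ge\eps^{-2}$ is taken large. In particular
\[
\rho^{-\beta}\le\eps,\qquad E\le C\eps,\qquad1\le\omega(r)\le\eps\rho.
\]
We write $o(1)$ for quantities which tend to zero as $\Lambda\to\infty$, uniformly in all other variables.
\medskip

All the inequalities in Definition \ref{round} are strict at $t=0$. We assume from now on that the solution is round on $[0,T]$, and we will show that they remain strict. Since $(a+y)\cdot\theta>0$, the last condition in \eqref{R} gives $|X|\ge d/2$ and $\B_{\rho/8}\subset\Omega_t$. Thus $|\partial^j\gamma|\le Cd^{-j-\tau}$ on $\Sigma_t$ for $j\le2$. We also have $\Omega_t\subset\B_{3r}$. By \eqref{beta} and \eqref{weight}, at every point
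\begin{equation}\label{avg}
\fint E\le CE,\qquad\fint\frac1\ell\le\frac C{\hat t}\le\frac C\ell,\qquad\fint\frac E\ell\le C\frac E\ell.
\end{equation}

\begin{lem}\label{C2}
We have $r|\dot a|+\ell\big(|\nabla^2w|+|H-k/r|+|h-k/r|\big)\le CBE$.
\end{lem}

\begin{proof}
The bound on $\dot a$ follows from \eqref{ode} and \eqref{avg}. From \eqref{H}, \eqref{R} and \eqref{avg} we get $|H|+|h|\le C/\ell$. Written in full, \eqref{pde} is
\[
\partial_tw=g^{ij}\Big(\nabla_{ij}w-\frac{r+w}{r^2}(\delta_{ij}+2p_ip_j)+(\theta-p)\cdot\overline\Gamma(X_i,X_j)\Big)+v\zeta h-\dot a\cdot(\theta-p).
\]
We differentiate in space, recalling that $h$ and $\dot a$ depend only on $t$. Put $Z=|\nabla^2w|+BE/\ell$. We have $|g^{ij}-\delta_{ij}|\le CBE$. The gradients of $g^{ij}$, $p$, $v\zeta$ and $w/r$ are $O(Z)$, and they multiply factors which are $O(1/\ell)$. The remaining terms are $O(d^{-1-\beta}/\ell+|\dot a|/r)$, and commuting derivatives gives a term $O(|\nabla w|/r^2)$. Therefore
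\[
|(\partial_t-\Delta)\nabla w|\le CBE\,|\nabla^3w|+CZ/\ell .
\]

We now use the interior $W^{2,1}_q$ estimate for the heat operator with $q>k+2$, followed by the Sobolev embedding \cite{LSU}, in the following form. There is $\eps_0(k)>0$ such that any smooth vector valued function on the unit backward parabolic cylinder with
\[
|V|\le K,\qquad|\partial_tV-\Delta V|\le\eps_0|D^2V|+K(|DV|+1)
\]
satisfies $|DV(0,0)|\le C(k,K)$. Given $(t_0,y_0)$ with $t_0>0$, consider the backward cylinder at this point of radius $c_0\ell(t_0,y_0)$, with $c_0=c_0(k)$ small. On it, $\ell$ and $E$ are comparable with their values at $(t_0,y_0)$. The estimate applies, in rescaled normal coordinates, to $V=\nabla w/(BE(t_0,y_0))$, and yields $\ell|\nabla^2w|\le CBE$. The bound on $H$ then follows from \eqref{H} and \eqref{graphest}, and the one on $h$ from \eqref{avg}.
\end{proof}

\begin{lem}\label{equation}
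We have $|\partial_tw|\le CBE/\ell$ and $\partial_tw=\mathcal Lw+(h-k/r)+f$, where
\begin{equation}\label{fcrude}
|f|\le C\big(d^{-1-\beta}+\eps\psi^\kappa/\ell\big).
\end{equation}
Moreover $f=J\cF+f_1+f_2$, with $|f_1|\le CB^2d^{-1-2\beta}$ and $|f_2|\le C\eps\psi^\kappa/\ell$.
\end{lem}

\begin{proof}
By Lemma \ref{C2} and \eqref{graphest} we have $|A^e-g^e/r|\le CBE/\ell$, hence
\begin{equation}\label{Fbound}
|\cF|\le C\big(d^{-1-\beta}+BE^2/\ell\big)\le CE/\ell.
\end{equation}
Up to errors $O(B^2E^2/\ell)$, the right-hand side of \eqref{pde} equals $-\dot a\cdot\theta+h-H$. Up to errors of the same size, $H=H^e-\cF$ by \eqref{H} and Lemma \ref{flux}, and $H^e=k/r-\Delta w-kw/r^2$ by \eqref{graphest}. This gives the equation with $f=J\cF+O(B^2E^2/\ell)$, and also the bound on $\partial_tw$. The other claims follow from $B^2\eps\le1$ and
\begin{equation}\label{E2}
E^2/\ell\le C\big(d^{-1-2\beta}+\eps^2\psi^\kappa/\ell\big).
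\end{equation}
Inequality \eqref{E2} is clear where $\ell=d$. Elsewhere $t\le4r^2$ and $5d\ge\rho+\sqrt t$, so that $d^{-2\beta}\le C\rho^{-2\beta}\psi^{2\beta}\le C\eps^2\psi^\kappa$.
\end{proof}

\subsection{Evolution of the graph function}

\begin{prp}\label{C1}
There is $C_0$, independent of $B$, such that $[w]\le C_0E$. In addition,
\begin{equation}\label{height}
|\Pi_0w|\le C\big(\eps\rho e^{-t/r^2}+r^{1-\tau}\big),\qquad|w|\le C\big(\eps\rho e^{-t/r^2}+r^{1-\beta}+d^{1-\beta}\big).
\end{equation}
\end{prp}

\begin{proof}
By Duhamel's formula,
\begin{equation}\label{duhamel}
w^\perp:=w-\Pi_0w=\cK_tw_0+\cD f.
\end{equation}
Lemma \ref{linear} and \eqref{fcrude} show that $|\nabla w|\le CE$ and that $w^\perp$ satisfies the second bound in \eqref{height}.

The $\bg$-volume of $\Omega_t$ is constant and differs from the Euclidean one by $O(r^{n-\tau})$. By our choice of $r$, this means that $\fint(1+w/r)^n=1+O(r^{-\tau})$. Hence
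\[
|\Pi_0w|\le Cr^{1-\tau}+\frac Cr(\Pi_0w)^2+\frac Cr\fint(w^\perp)^2.
\]
The second term can be absorbed, because $|w|/r$ is small. For the third we use $d^{2-2\beta}\le4r^2d^{-\tau}$ and \eqref{weight}. We obtain the first bound in \eqref{height}, and therefore also the second. The latter implies $|w|/r\le CE$.
\end{proof}

We now fix $B=\max\{4,2C_0\}$. The next estimate keeps the solution away from the origin. It is here that the definition of $\omega$ matters.

\begin{prp}\label{gap}
We have $w\ge-C\eps d$.
\end{prp}

\begin{proof}
Fix $t$, and let $y_*=r\theta_*$ and $d_*\geq\rho/4$ be a minimum point and the minimum value of $d(t,\cdot)$. Since $|\nabla w|\le C\eps$ and $\dist(y,y_*)\le\pi d$, it suffices to prove
\begin{equation}\label{goal}
w(t,y_*)\ge-C\big(\eps\rho+\omega(r)\big).
\end{equation}
Outside the critical case this is contained in \eqref{height}. So let $n=3$, $\tau=1$, $\beta=\frac34$. We may assume $w(t,y_*)\le0$.

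\smallskip
\emph{Step 1: reduction to integrals over discs.} Put $f_0=J\cF+f_1$. By \eqref{height}, \eqref{duhamel} and Lemma \ref{linear}, $w=\cD f_0+O(\eps\rho)$. By \eqref{weight}, $\int|f_1|\,dy=o(1)$.

Extend $\chi_s(y_*,\cdot)$ from $\Sigma_{t-s}$ to a function $\varphi$ on $\Omega_{t-s}$ which is homogeneous of degree one about $a(t-s)$. Then $|\varphi|+r|D\varphi|\le Cr^{-2}e^{-4s/r^2}$. Since $\int_\Omega|U|+\int_\Sigma|\gamma|\le Cr$, identity \eqref{flux1} gives $|\int\chi_sf_0\,dy|\le Cr^{-2}e^{-4s/r^2}$. Hence the part $\chi_s$ of the kernel contributes $O(1)$ to $\cD f_0$.

For the other part, let $\mathbb D_R\subset\Sp_r$ be the geodesic disc of radius $R$ about $y_*$. For $s\le\min\{t,r^2\}$ set $I_s(R)=\int_{\mathbb D_R}f_0(t-s,y)\,dy$. Then
\[
\int G_s(\dist(y_*,y))f_0(t-s,y)\,dy=G_s(\pi r)I_s(\pi r)-\int_0^{\pi r}G_s'(R)I_s(R)\,dR.
\]
Here $G_s(\pi r)\le Cr^{-2}$ and $0\le-G_s'(R)\le C(\sqrt s+R)^{-3}$. We will see that $I_s$ is bounded. Denoting its negative part by $I_s^-$, we are therefore reduced to proving
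\begin{equation}\label{double}
\int_0^{\min\{t,r^2\}}\!\!\int_0^{\pi r}\frac{I_s^-(R)}{(\sqrt s+R)^3}\,dR\,ds\le C\omega(r).
\end{equation}

\emph{Step 2: the general bound.} In the rest of the proof, $X$, $\Sigma$ and $\Omega$ refer to the time $t-s$. We have $C|X(y)|\ge d_*+\dist(y,y_*)$. By \eqref{defF}, if $\xi$ is the outer conormal of $X(\mathbb D_R)$,
\begin{equation}\label{disc}
2I_s(R)=\int_{X(\mathbb D_R)}U\cdot N+\int_{X(\partial\mathbb D_R)}\gamma(N,\xi)+\frac1r\int_{X(\mathbb D_R)}\tr_\Sigma\gamma+2\int_{\mathbb D_R}f_1.
\end{equation}
If $R\le d_*$, each term is $O(R/d_*)$. For every $R$, the last three terms are bounded. In the first one we can replace $X(\mathbb D_R)$ by $\Sigma\cap\B_R$ with a bounded error, since the symmetric difference has area $O(R^2)$ and lies in $\{|x|\ge R/C\}$. For almost every $R$,
\begin{equation}\label{half}
\int_{\Sigma\cap\B_R}U\cdot N=\int_{\Omega\cap\B_R}\cS-\int_{\Omega\cap\Sp_R}U\cdot\frac x{|x|},
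\end{equation}
and the right-hand side is bounded. Thus
\begin{equation}\label{Ibound}
|I_s(R)|\le C\min\{1,R/d_*\}.
\end{equation}
Since $\int_0^\infty(\sqrt s+R)^{-3}ds=1/R$, the integral in \eqref{double} is at most $C(1+\log r)$. It remains to show that it is bounded if \eqref{even} holds, which we assume from now on.

\smallskip
\emph{Step 3: the sign of the flux.} Let $b(s)=|X(t-s,y_*)|\ge\rho/8$. We claim that there is $\delta>0$, depending only on the manifold, such that
\begin{equation}\label{sign}
I_s(R)\ge0\qquad\text{if }b(s)/\delta\le R\le\delta r.
\end{equation}
Take $\eps\le\delta$. For such $R$, after rescaling by $1/R$, the restriction of $X$ to $\mathbb D_{CR}$ is $O(\delta)$-close in $C^1$ to the standard parametrization of a centered disc in the plane $\theta_*^\perp$. The rest of $\Sigma$ lies outside $\B_{2R}$. It follows that $\Omega\cap\Sp_R$ is a hemisphere, and that $\Sigma\cap\B_R=X(\mathbb D_R)$, up to sets of area $O(\delta R^2)$.

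By \eqref{mass} and \eqref{even}, the flux of $U$ through any hemisphere of $\Sp_R$ is $8\pi m+o(1)$. Since $\Omega\cap\B_R\supset\B_{\rho/8}$, the integral of $\cS$ in \eqref{half} is $16\pi m+o(1)$. So the first term in \eqref{disc} equals $8\pi m+O(\delta)+o(1)$. The second term differs by $O(\delta)$ from the integral of $\gamma(\theta_*,x/|x|)$ over the circle $\Sp_R\cap\theta_*^\perp$, which is $o(1)$ by \eqref{even}. The last two terms are $O(\delta)+o(1)$. Since $m>0$, this proves \eqref{sign}.

\smallskip
\emph{Step 4: conclusion.} Let $s\le\min\{t/2,r^2\}$. On the time interval $[t-s,t]$ we have $\psi\le\rho/\sqrt s$. At a point at distance $R\le\sqrt s$ from $y_*$, Proposition \ref{C1} and Lemma \ref{equation} then give
\[
|\nabla w|+R\,|\partial_tw|\le C\big(\rho/\sqrt s+R^{-3/4}\big).
\]
Choose $y'$ at distance $\sqrt s$ from $y_*$, and integrate along the path $(t,y_*)\to(t,y')\to(t-s,y')\to(t-s,y_*)$. We find $|w(t-s,y_*)-w(t,y_*)|\le C(\rho+s^{1/8})$. Since $w(t,y_*)\le0$, we have $b(0)\le d_*$. Together with \eqref{slow}, this yields $b(s)\le C(d_*+s^{1/8})$.

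By \eqref{sign}, the integrand in \eqref{double} vanishes outside the four sets
\[
\{R\le Cd_*\},\qquad\{R\ge\delta r\},\qquad\{s\ge1,\ R\le Cs^{1/8}\},\qquad\{t/2\le s\le t\}.
\]
By \eqref{Ibound}, their contributions are at most constant multiples of
\[
\int_0^{Cd_*}\frac{dR}{d_*},\qquad\int_{\delta r}^{\pi r}\frac{dR}R,\qquad\int_1^\infty s^{\frac18-\frac32}\,ds,\qquad\int_{t/2}^t\frac{ds}s.
\]
All four are bounded.
\end{proof}

\subsection{Evolution of the center and convergence}

\begin{prp}\label{center}
The point $z$ in \eqref{ode} satisfies
\begin{equation}\label{drift}
|\dot z+\lambda_ra|\le o(1)\,\lambda_rr+C\eps\psi^\kappa/\hat t.
\end{equation}
Consequently $|z-a|\le C\eps\rho$ and
\begin{equation}\label{law}
|a(t)-e^{-\lambda_rt}a_0|\le C\eps\rho+o(1)\,(1-e^{-\lambda_rt})\,r.
\end{equation}
\end{prp}

\begin{proof}
Applying $\Pi_1$ to the equation of Lemma \ref{equation} and using \eqref{ode}, we find $\dot z=n\fint f\theta$. Recall that $f=J\cF+O(E^2/\ell)$ and that $\theta$, $N$ and $(X-a)/r$ agree up to $O(E)$. By \eqref{Fbound} and \eqref{flux2},
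\[
\int f\theta\,dy=\frac1{2r}\int_{\Omega_t}\cS\,(x-a)\,dx+O\Big(\int\frac{E^2}\ell\,dy\Big).
\]
By \eqref{E2}, \eqref{weight} and \eqref{avg}, the error is at most $C\rho^{k-1-2\beta}+C\eps r^k\psi^\kappa/\hat t$. Since $\cS$ is integrable, $r^{-1}\int_{\B_{3r}}|x||\cS|=o(1)$. As $\B_{\rho/8}\subset\Omega_t\subset\B_{3r}$, the main term is $-k|\Sp_1|m\,a/r+o(1)$ by \eqref{mass}. Multiplying by $n/(|\Sp_1|r^k)$ gives \eqref{drift}.

Since $\kappa>1$, we have $\int_0^\infty\psi^\kappa\,\hat t^{-1}dt\le C\rho$. Integrating
\begin{equation}\label{za}
\frac{d}{dt}(z-a)=-\frac{n+1}{r^2}(z-a)+\dot z
\end{equation}
we get $|z-a|\le C\eps\rho+Cr^{3-n}\le C\eps\rho$. We can thus replace $a$ by $z$ in \eqref{drift}, with an error $C\lambda_r\eps\rho$. A further integration gives \eqref{law}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{law} and $r\ge\rho$,
\[
r-|a(t)|\ge e^{-\lambda_rt}\rho+(1-o(1))(1-e^{-\lambda_rt})r-C\eps\rho\ge\rho/2,
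\]
and $|\dot a|\le C\eps\rho/r^2$ by \eqref{ode}. Together with Lemma \ref{C2} and Propositions \ref{C1} and \ref{gap}, this shows that all the inequalities of Definition \ref{round} are strict on $[0,T]$. They therefore hold on a larger interval.

A round solution stays in a compact set, and \eqref{pde} is uniformly parabolic. Away from $t=0$, the quantities $\nabla^2w$, $h$ and $\dot a$ are bounded. Differentiating in space and applying interior estimates, we bound all derivatives of $w$ away from $t=0$, by constants which may depend on $r$ but not on $T$. Hence the solution exists and is round for all times. Part (iii) follows from \eqref{height} and \eqref{law}.

Let $t\to\infty$ in \eqref{drift} and \eqref{za}. We obtain $\limsup|z-a|\le C$, and then $\limsup|a|\le o(1)r$. For large $t$ we thus have
\begin{equation}\label{late}
|a|\le o(1)r,\qquad[w]+r|\nabla^2w|\le Cr^{-\beta}.
\end{equation}
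The variation formulas $\partial_td\mu=-H(H-h)d\mu$ and $\partial_tH=-L(H-h)$ give
\[
\frac d{dt}|\Sigma_t|=-\|H-h\|^2,\qquad\frac d{dt}\|H-h\|^2=-2\langle L(H-h),H-h\rangle-\int H(H-h)^3d\mu.
\]
The first identity and the derivative bounds imply that $H-h\to0$ uniformly. Every subsequential limit of $\Sigma_t$ is then a CMC hypersurface to which Proposition \ref{stable} applies. By compactness, $\lambda(\Sigma_t)\ge\frac34\lambda_r$ for large $t$, and the second identity gives
\begin{equation}\label{expo}
\frac d{dt}\|H-h\|^2\le-\lambda_r\|H-h\|^2
\end{equation}
for large $t$. By interpolation, the speed decays exponentially in every $C^j$ norm. This proves (i).

To prove (ii), consider two limits which enclose the same volume. By \eqref{late}, they are graphs with $[w]=o(1)$ over the same centered sphere $\Sp_r$. Interpolating linearly and adding constants, we join them by a path of graphs with the same volume and $[w]\le\eps$. These are admissible initial data with $a_0=0$, and the endpoints are stationary. It therefore suffices to show that the limit of the flow is locally constant along the path.

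Let $\Sigma_\infty$ be the limit for one value of the parameter. By strict stability and the inverse function theorem, it has a closed $C^{3}$-neighborhood which contains no other CMC hypersurface of the same volume, and in which \eqref{expo} holds. By continuous dependence on the initial data, for nearby parameters the solution is, at a suitable large time, as close to $\Sigma_\infty$ as we wish. As long as it stays in the neighborhood, \eqref{expo} and interpolation with the uniform derivative bounds show that its further displacement in $C^3$ is also as small as we wish. So it never leaves the neighborhood, and its limit is $\Sigma_\infty$.
\end{proof}

\begin{rem}
\textup{(i)} After rescaling, the leaves of the foliations in \cite{Ne,EK} tend in $C^1$ to the centered unit sphere. Large leaves are thus stationary admissible data. Under the hypotheses of those papers, the limit in Theorem \ref{main} is therefore the leaf which encloses the same volume as $\Sigma_0$.

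\textup{(ii)} By \cite[Definition 2.4 and Lemma 2.7]{ST}, a surface in the class $\mathcal W^\eta_\sigma(B_1,B_2)$ of that paper lies in $\overline\B_{5\sigma/4}$, and is a graph with $[w]=O(\sigma^{-1/2-\delta})$ over a sphere of radius at least $\sqrt{7/8}\,\sigma$. For large $\sigma$, Theorem \ref{main} applies with $\rho\ge\sigma/2$. So the convergence in \cite[Corollary 4.14]{ST} holds without the assumptions on the barycenter and on the translational part of $H$.
\end{rem}

\section{Formation of singularities}

In this section $s=|x|$ and $(M,\bg)=(\R^3,u^4\bg^e)$. Here $u\ge1$ is smooth, radial and superharmonic, with $u=1+\frac m{2s}$ for $s\ge m/8$, and $0<m\le\frac12$. This is Schwarzschild space, capped off behind the horizon $\{s=m/2\}$ with $\overline S\ge0$. On any immersed surface,
\begin{equation}\label{conf}
d\mu=u^4d\mu^e,\qquad\nu=u^{-2}N,\qquad u^2H=H^e+4N\cdot D\log u .
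\end{equation}
We consider a sphere which passes just below the origin and has a low bump covering the horizon.

\begin{prp}\label{pinch}
There exist $m$, $\vartheta\in(0,\frac16)$ and $r_0$ with the following property. Let $r\ge r_0$, $200\log r\le b\le\sqrt r$ and $a=-re_3$. Let $\Sigma_0=\partial\Omega_0$ be an embedded sphere such that
\begin{equation}\label{bump}
\begin{gathered}
\B_1\cup\B_{r-3b}(a)\subset\Omega_0\subset\B_{r+b}(a),\\
\Sigma_0\setminus\B_{\vartheta r}\subset\overline\B_{r-b}(a),\qquad|\Sigma_0|\le4\pi r^2+30rb.
\end{gathered}
\end{equation}
Then \eqref{flow} has no smooth immersed solution on $[0,T]$ starting from $\Sigma_0$, where $T=31\vartheta^2r^2$.
\end{prp}

In the proof, $r$ is large depending on all other constants.

\subsection{The nonlocal term}
We first estimate $h$ without any control on the curvature.

\begin{lem}\label{hcontrol}
Assume \eqref{bump}, and that $\Sigma_t$ is smooth and contained in $\overline\B_{r+4b}(a)$ for $0\le t\le T'$, where $T'\le T$. Then $\int_0^{T'}|h-2/r|\,dt\le C\vartheta b$, with $C$ independent of $\vartheta$. Moreover, $\Sigma_t$ has winding number one about the origin and is not contained in $\B_2$.
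\end{lem}

\begin{proof}
Let $V=\frac13\int x\cdot N\,d\mu^e$ be the signed Euclidean volume, and let $Y$ be the smooth radial field with $\dv Y=u^6-1$. This field is bounded, and $V+\int Y\cdot N\,d\mu^e$ is constant along the flow. Since the area decreases, $V\ge\frac43\pi r^3-Cr^2b$. In particular $\Sigma_t\not\subset\B_2$. We combine this with $|\Sigma_t|^e\le|\Sigma_t|\le|\Sigma_0|$ and with the isoperimetric inequality $36\pi V^2\le(|\Sigma_t|^e)^3$ for immersed spheres \cite{Ra}. Setting $\cE=\|H-h\|_{L^2(d\mu)}$, we obtain
\begin{equation}\label{iso}
\big||\Sigma_t|^e-4\pi r^2\big|+\frac1r\Big|V-\frac43\pi r^3\Big|+\int(u^4-1)\,d\mu^e+\int_0^{T'}\cE^2dt\le Crb.
\end{equation}
By \eqref{conf}, for every Lipschitz field $Z$,
\begin{equation}\label{fv}
\int\big(\dv_\Sigma Z+4(Z\cdot N)(N\cdot D\log u)\big)d\mu^e=\int Hu^{-2}Z\cdot N\,d\mu.
\end{equation}
We make three choices of $Z$. For $Z=x$ the left-hand side is $O(r^2)$, while $\int u^{-2}x\cdot N\,d\mu=3V+O(r^2)$. Hence
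\begin{equation}\label{hcrude}
|h|\le C(1+\cE)/r,\qquad\int H^2d\mu\le C(1+\cE^2).
\end{equation}

Next, in a variant of the monotonicity formula of \cite{Si}, take $Z=s^{-2}(\log s)_+\,x$. With $\varsigma=x\cdot N/s$, the integrand on the left of \eqref{fv} is at least $s^{-2}(1-\varsigma^2+\varsigma^2\log s)$ for $s>1$, because $m\le\frac12$. The right-hand side is at most
\[
\frac12\int_{\{s>1\}}s^{-2}\varsigma^2\log s\,d\mu^e+\frac12\log(3r)\int H^2d\mu .
\]
Therefore $\int_{\{s\ge2\}}s^{-2}d\mu^e\le Cb(1+\cE^2)$.

Finally take $Z=\chi\,(x-a)$, where $0\le\chi\le1$ is a cutoff which vanishes on $\B_2$ and equals $1$ outside $\B_3$. Note that $1-\chi\le C(u^4-1)$. By \eqref{iso} and the last estimate, the left-hand side of \eqref{fv} is $8\pi r^2+O(rb(1+\cE^2))$. The function $q=u^{-2}Z\cdot N$ satisfies $|q|\le R:=r+4b$ and, by \eqref{iso}, $\int q\,d\mu=4\pi r^3+O(r^2b)$. Thus
\[
\int(R-q)^2d\mu\le2R\int(R-q)\,d\mu\le Cr^3b.
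\]
The right-hand side of \eqref{fv} equals $h\int q\,d\mu+\int(H-h)(q-R)\,d\mu$. We conclude that
\[
|h-2/r|\le Cb\,r^{-2}(1+\cE^2)+Cb^{1/2}r^{-3/2}\cE.
\]
Integrating in time with \eqref{iso} gives the bound $Cb(\vartheta^2+b/r+\vartheta)\le C\vartheta b$.

For $m/8\le s\le m/4$, the spheres $\Sp_s$ have mean curvature at most $-c<0$. By comparison, whenever $s_0(t)=\min_{\Sigma_t}s$ is in this range, $\dot s_0\ge-(|h|-c)_+$ for almost every $t$. By \eqref{hcrude}, $(|h|-c)_+\le C\cE^2/r^2$, whose time integral is $O(b/r)$. So $s_0$ cannot decrease from $m/4$ to $m/8$, and the winding number does not change.
\end{proof}

\subsection{The barrier}

\begin{proof}[Proof of Proposition \ref{pinch}]
Suppose that the solution is smooth on $[0,T]$. Let $t_0=\vartheta^2r^2$, and let $C_*\ge2$ be a universal constant to be chosen. For $1\le s\le3r$ we define
\begin{gather*}
\Phi_0=\frac{|x-a|^2-r^2}{2r}=x_3+\frac{s^2}{2r},\qquad W=10\big(\log s+s^{-1/2}\big)+2m\log(s+|x_3|)+C_*\frac sr,\\
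\phi=\frac{t_0}{t_0+t}\exp\Big(-\frac{s^2}{4(t_0+t)}\Big),\qquad\alpha(t)=C_*\int_0^t\Big(\Big|h-\frac2r\Big|+\frac b{\vartheta r^2}\Big)dt',\\
\Phi=\Phi_0+W-4b\phi+\frac b4-\alpha,\qquad l(t)=\frac b4-\frac{4bt_0}{t_0+t}-\alpha(t)+2m\log2+\frac{23}2.
\end{gather*}
We have $0\le W\le b/8$. Since $10(\log2+2^{-1/2})>14$, for large $r$
\begin{equation}\label{levels}
\Phi\le l-\tfrac14\quad\text{on }\Sp_1,\qquad\Phi\ge l+\tfrac14\quad\text{on }\Sp_2.
\end{equation}
Consider the three conditions
\[
\Phi<0\ \text{ on }\Sigma_t\setminus\B_1,\qquad\alpha<b/8,\qquad l<0.
\]
They hold at $t=0$. Indeed, $\Phi_0\le2b$ and $\phi>\frac34$ on $\Sigma_0\cap\B_{\vartheta r}$, while $\Phi_0\le-b/2$ on the rest of $\Sigma_0$. The last two cannot both hold at $t=T$. Let $T'\le T$ be the first time at which one of the three fails.

Up to time $T'$ we have $|x-a|-r\le\Phi_0\le4b$ on $\Sigma_t$, so Lemma \ref{hcontrol} applies. It gives $\alpha(T')<b/8$ if $\vartheta$ is small, depending on $C_*$ and on the manifold.

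Suppose that $\Phi=0$ at a point of $\Sigma_{T'}\setminus\B_1$. By \eqref{levels}, $s>1$ there. Replace $|x_3|$ in $W$ by whichever of $\pm x_3$ agrees with it at this point. The new function $\Phi$ is smooth nearby and still has a maximum at the point. Thus $D\Phi$ is normal to the surface, $\tr_\Sigma D^2\Phi\le H^eN\cdot D\Phi$, and the derivative of $\Phi$ along the flow is nonnegative. By \eqref{conf},
\begin{equation}\label{maxp}
0\le u^4\partial_t\Phi+u^2|h||D\Phi|-\tr_\Sigma D^2\Phi-4D\log u\cdot D\Phi.
\end{equation}
We estimate each term; here $C$ is universal and independent of $C_*$, $m$ and $\vartheta$. Using $|D\phi|\le\min\{s/t_0,t_0^{-1/2}\}$ and $C_*\le b\le\sqrt r$, we find
\[
|D\Phi|\le1+\frac Cs+\frac{Cb}{\vartheta r},\qquad|e_3^\top|\le|D\Phi-e_3|\le C\Big(\frac1s+\frac sr\Big).
\]
Consequently,
\begin{gather*}
u^2|h||D\Phi|\le\frac2r+C\Big(\Big|h-\frac2r\Big|+\frac1{rs}+\frac b{\vartheta r^2}\Big),\\
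4|D\log u\cdot D\Phi|\le\frac{2m|x_3|}{s^3}+Cm\Big(\frac1{s^3}+\frac1{rs}\Big).
\end{gather*}
We have $\tr_\Sigma D^2\Phi_0=2/r$. For a radial function $P(s)$, $\tr_\Sigma D^2P\ge s^{-1}\min\{(sP')',2P'\}$. The function $\log(s\pm x_3)$ has Hessian $O(s^{-2})$ where $\pm x_3\geq0$, and $(\partial_1^2+\partial_2^2)\log(s\pm x_3)=\pm x_3/s^3$. With the bound on $e_3^\top$, this gives
\[
\tr_\Sigma D^2W\ge2s^{-5/2}+\frac{C_*}{rs}+\frac{2m|x_3|}{s^3}-Cm\Big(\frac1{s^3}+\frac1{rs}\Big).
\]
Finally, $\partial_t\phi\ge\tr_\Sigma D^2\phi$ for every tangent plane, and $4b(u^4-1)|\partial_t\phi|\le Cb/(st_0)\le1/(rs)$. Inserting all this in \eqref{maxp}, we obtain
\[
0\le(C-C_*)\Big(\Big|h-\frac2r\Big|+\frac b{\vartheta r^2}+\frac1{rs}\Big)+\frac{Cm}{s^3}-2s^{-5/2}.
\]
We choose $C_*=\max\{C,2\}$ and $m=1/C_*$, and this is a contradiction.

Hence $l(T')=0$. By \eqref{levels}, $\Phi(\cdot,T')$ is positive on $\Sp_2$. It increases along the positive $x_3$-axis, so it is also positive on the part of this axis outside $\B_2$. The surface $\Sigma_{T'}$ avoids both sets. It is connected and not contained in $\B_2$, so it lies outside $\B_2$ and misses the whole positive $x_3$-axis. Its winding number about the origin is then zero, contradicting Lemma \ref{hcontrol}.
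\end{proof}

\subsection{The examples}
It remains to find charts in which surfaces satisfying \eqref{bump} are coordinate spheres.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $m$ and $\vartheta$ be as in Proposition \ref{pinch}. Take $r_1$ large, $r_{j+1}=r_j^{20}$ and $a_j=-r_je_3$. We define new coordinates $y$ by $x=\Psi(y)$. In both cases below, $\Psi-{\rm id}$ is a sum of terms with disjoint supports, and only the $j$-th term affects the $j$-th sphere. We omit the index when describing that sphere.

\emph{The case $\tau<1$.} Let $b_j=2r_j^{1-\tau}$. Choose $\chi\in C_c^\infty(\{y_3<0\})$ with $0\le\chi\le1$ and $\chi=1$ near the compact set $\Sp_1(-e_3)\setminus\B_{\vartheta/2}$. Let $Z$ be the odd vector field which equals $-2\chi(y)(y+e_3)$ for $y_3\le0$, and set
\[
\Psi(y)=y+\sum_jb_jZ(y/r_j).
\]
We use the coordinate sphere $\Sp_{r+b}(a)$. On it, $\Psi(y)-a=(1-2br^{-1}\chi(y/r))(y-a)$. So its image $\Sigma_0$ is a radial graph about $a$ with slope $O(b/r)$. It satisfies $r-3b\le|x-a|\le r+b$, and $|x-a|\le r-b$ outside $\B_{\vartheta r}$. Its Euclidean area is at most $4\pi(r+b)^2+O(b^2)$.

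\emph{The case $\tau=1$.} Let $b_j=200\log r_j$. Choose $\chi\in C_c^\infty((\frac14,3))$ with $0\le\chi\le1$ and $\chi=1$ on $[\frac12,2]$, and set
\[
\Psi(y)=y-2\sum_jb_j\,\chi\Big(\frac{\log|y|}{\log r_j}\Big)e_3.
\]
We use the coordinate sphere $\Sp_{r-b}(a+2be_3)$. Its points with $|y|\ge\sqrt r$ are mapped to $\Sp_{r-b}(a)$. The others form a cap of area $O(r)$, which is mapped into $\B_{\vartheta r}$ and within distance $2b$ of $\Sp_{r-b}(a)$. The image $\Sigma_0$ therefore has Euclidean area at most $4\pi r^2+O(r)$.

In both cases $|D^i(\Psi-{\rm id})|\le C_i|y|^{1-\tau-i}$ for all $i\ge1$, and $\Psi$ is the identity on a ball which is large with $r_1$. So $\Psi$ is a diffeomorphism and $\Psi^*\bg$ is $C^2_\tau$-asymptotically flat. Its mass is $m$, since the mass does not depend on the chart for $\tau>\frac12$ \cite{Ba}. In the first case $\Psi$ is odd, so $\Psi^*\bg$ is even.

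Each of our coordinate spheres encloses the origin and has distance $b$ from it, which gives the lower bounds in the statement. By \eqref{weight}, $\int_{\Sigma_0}(u^4-1)\,d\mu^e=O(r)$. Hence $\Sigma_0$ satisfies \eqref{bump}, and Proposition \ref{pinch} shows that its flow becomes singular.
\end{proof}

\begin{rem}
In the standard chart of Schwarzschild space, the surfaces of the first example are graphs over $\Sp_{r+b}(a)$, with $\rho=b$, $|w_0|\le3\rho$ and $\sup|\nabla w_0|\to0$. So, in dimension three, the condition $|w_0|\le\eps\rho$ in Theorem \ref{main} is also optimal up to the value of the constant.
\end{rem}

\end{document}
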